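\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Isotriviality over small fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

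\begin{document}

\begin{abstract}
We show that over $\Qb$, and over every algebraically closed field of finite transcendence degree over $\Q$, there is a family of smooth affine varieties whose closed fibres are all isomorphic, but which is not generically isotrivial. For projective families we prove that this cannot happen over any algebraically closed field. Generic isotriviality was known before in infinite transcendence degree, and Kraft and Russell asked about the remaining fields.
\end{abstract}
\maketitle

\section{Introduction}
Unless stated otherwise, $k$ is an algebraically closed field. Suppose that all closed fibres of a family $\cX\to T$ over $k$ are isomorphic to one variety $X_0$. We call the family \emph{generically isotrivial} if its geometric generic fibre is isomorphic to $X_0\times_k\overline{k(T)}$. Equivalently, it becomes a product after a dominant quasi-finite base change. Results of this kind go back to Fischer and Grauert \cite{FG}, who proved local triviality for families of mutually isomorphic compact complex manifolds. There are algebraic versions in many settings: \cite{Poc} treats smooth projective families, \cite{KR} and \cite{Kal} affine families and extensions, and \cite{BBB} families whose fibres are only birational to each other.

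One principle lies behind these results: a very general closed fibre carries the same information as the geometric generic fibre. To apply it one needs a large ground field, and the theorems of \cite{KR}, \cite{BBB} and \cite{Poc} all assume that $k$ has infinite transcendence degree over its prime field. Over $\Qb$ there need not be any very general closed point. Kraft and Russell \cite[Remark 2]{KR} ask whether their Generic Equivalence Theorem, of which generic isotriviality of affine families is a special case, holds over all algebraically closed fields, for example over $\Qb$. Bogomolov, B\"ohning and Graf von Bothmer \cite[Question 4.2]{BBB} ask the same about their theorem.

Our main result is that generic isotriviality of affine families fails over small fields.

\begin{maintheorem}\label{A}
Let $k$ have finite transcendence degree $d$ over its prime field, with $d\le1$ if $\operatorname{char}k>0$. Then there is a smooth affine morphism $\cX\to T$ of $k$-varieties whose closed fibres are all isomorphic to one variety $X_0$, and which is not generically isotrivial. Moreover, $\cX\times\A^j\to T$ is not generically isotrivial for any $j\geq 0$.

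One can take $\cX$ to be the complement of a hypersurface in $T\times\A^N$, with $T$ open in $\A^1$ if $k\ne\Fb$, and $T=\Gm^2$ if $k=\Fb$.
\end{maintheorem}

Together with \cite{KR}, this settles the problem in characteristic zero: all flat affine families of varieties over $k$ with isomorphic closed fibres are generically isotrivial if and only if $k$ has infinite transcendence degree. We do not settle the case of characteristic $p$ and $2\le d<\infty$; see Remark \ref{charp}.

The examples come from $K$-theory. Srinivas \cite{Sri} and Krishna--Srinivas \cite{KS} found that $K_0$ of a singular affine variety can vanish over $\Qb$ in reduced form and yet be large over $\C$. In \S3 we turn a family of classes in $K_0$ of a singular variety into a family of smooth affine varieties which remember the classes. In \S4 we obtain in this way families whose isomorphism classes are the symbols in Milnor $K$-theory, up to sign. One of them is a family $(X_t)_{t\ne0}$ defined over $\Q$ such that, over $\C$,
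\[
X_t\cong X_{t'}\iff t/t'\in\Qb\ \text{ or }\ tt'\in\Qb .
\]

Projective families behave in the opposite way.

\begin{maintheorem}\label{B}
Let $k$ be any algebraically closed field, and $\cX\to T$ a flat projective morphism to a $k$-variety.
\begin{enumerate}
\item If all closed fibres are isomorphic, then the family is generically isotrivial.
\item Suppose that $\operatorname{char}k=0$, that the geometric generic fibre is a variety with a good minimal model, and that all closed fibres are varieties birational to each other. Then the geometric generic fibre is birational to the base change of a closed fibre.
\end{enumerate}
\end{maintheorem}

Part (1) removes the hypothesis on $k$ from the algebraic Fischer--Grauert theorem of \cite{Poc}; see Remark \ref{poc}. Related criteria, with assumptions on the polarizations of the fibres, appear in \cite{Ser} and \cite{JL}. Part (2) answers the question of \cite{BBB} for varieties with a good minimal model. We prove nothing about that question for uniruled varieties.

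In \S6 we apply the construction to find an open subset of an affine space which is homogeneous under its automorphism group over $\Qb$, but not over $\C$.

\section{Notation and preliminaries}
\begin{itemize}
\item A variety over a field is a geometrically integral separated scheme of finite type. If $R$ is an algebra over the ground field, $Y_R$ is the base change of $Y$. For $a\in T(R)$, we write $X_a$, $E_a$, $e_a$ for the pullbacks along $a$ of a family $\cX$, a module $E$, or a class $e$ parametrized by $T$.

\item For a connected affine scheme $Y$, the group of classes of rank zero in $K_0(Y)$ is $\widetilde K_0(Y)$. Duality of vector bundles is written $e\mapsto e^\vee$. Vector bundles on an affine scheme lift along nilpotent thickenings, uniquely up to isomorphism. If $Y$ is noetherian, two vector bundles of rank $>\dim Y$ with the same class in $K_0(Y)$ are isomorphic, by Bass's cancellation theorem \cite[I.2]{Wei}.

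\item For an $\alpha\times\beta$ matrix $A_0$ over a commutative ring, its \emph{stabilization} is the $2\alpha\times2(\alpha+\beta)$ matrix
\[
A=\begin{pmatrix}A_0&0&0\\0&I_\alpha&0\end{pmatrix}.
\]
It has the same cokernel as $A_0$. The following lemma goes back to Fitting.

\begin{lemma}\label{fitting}
Let $A_0,B_0$ be $\alpha\times\beta$ matrices over a commutative ring $P$ with isomorphic cokernels. Then their stabilizations satisfy $B=UAV$ for some invertible matrices $U,V$ over $P$.
\end{lemma}
\begin{proof}
If $\pi,\pi':P^l\to M$ are surjections, then $(\pi,0)$ and $(\pi',0)$ differ by an automorphism of $P^{2l}$. Indeed, each of $\pi,\pi'$ factors through the other, so block column operations take $(\pi,0)$ to $(\pi,\pi')$, then to $(0,\pi')$, then to $(\pi',0)$.

Apply this to the two surjections from $P^\alpha$ onto the common cokernel. We get $U\in GL_{2\alpha}(P)$ mapping the image of $A_0\oplus I_\alpha$ onto the image of $B_0\oplus I_\alpha$. Now $U(A_0\oplus I_\alpha)$ and $B_0\oplus I_\alpha$ are surjections from $P^{\alpha+\beta}$ onto the same module. A second application gives $V$.
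\end{proof}

\item If $Z\subset\A^l$ is a local complete intersection variety with ideal $J$, put
\[
\tau(Z)=[\Omega_{\A^l}|_Z]-[J/J^2]-\dim Z\in\widetilde K_0(Z).
\]
This is the class of the virtual cotangent bundle, normalized to have rank zero. It is independent of the embedding \cite[B.7.6]{Ful}, so isomorphisms preserve it. It vanishes for a complete intersection in affine space. If $p:Z'\to Z$ is the total space of a vector bundle $G$, then
\begin{equation}\label{tau}
\tau(Z')=p^*\bigl(\tau(Z)+[G^\vee]-\operatorname{rank}G\bigr).
\end{equation}

\item We use the groups $K_i$ for all $i\in\Z$, and homotopy $K$-theory $KH_i$; see \cite{Lod}, \cite{WKH} and \cite[III.4, IV.12]{Wei}. On commutative rings, $K_*$ and $KH_*$ are graded-commutative rings. The natural ring map $K_*\to KH_*$ is an isomorphism for regular noetherian rings. The functor $KH_*$ is $\A^1$-homotopy invariant. A Milnor square of $R$-algebras gives a long exact Mayer--Vietoris sequence of $KH_*(R)$-modules, compatible with the classical Mayer--Vietoris sequence for $K_i$, $i\le1$.

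\item We write $\{a_1,\dots,a_n\}$ for a symbol in Milnor $K$-theory $K_n^M$, and also for its image in $K_n$. Let $K$ be an algebraically closed field and $n\ge2$. Then $K_n^M(K)$ is uniquely divisible \cite{BT}. The kernel of $K_n^M(K)\to K_n(K)$ is killed by $(n-1)!$ \cite{Sus}, so this map is injective.

\begin{lemma}\label{K2}
\begin{enumerate}
\item If $k$ is the algebraic closure of $\Q$, $\mathbb F_p$ or $\mathbb F_p(s)$, then $K_2^M(k)=0$.
\item Let $k\subset K$ be algebraically closed fields, $w\in k^\times$ not a root of unity, and $t\in K\setminus k$. Then $\{w,t\}\ne0$ in $K_2^M(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $K_2$ of a finite or global field is torsion \cite{Gar}, \cite{BT}. So $K_2^M(k)$ is both torsion and uniquely divisible.

(2) Otherwise the symbol vanishes in a finitely generated extension $F$ of $k(t)$. Choose a discrete valuation $v$ of $F/k$ with $v(t)\neq0$. The tame symbol at $v$ is $w^{\pm v(t)}\ne1$, a contradiction.
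\end{proof}
\end{itemize}

\section{An auxiliary result}
All our examples are obtained from the following theorem.

\begin{theorem}\label{encode}
Let $k_0$ be any field, and $Y\subset\A^s$ a $k_0$-variety of codimension $c\ge1$ whose ideal is generated by $f_1,\dots,f_c$. Let $T$ be a smooth affine $k_0$-variety and $e\in\widetilde K_0(Y\times T)$. Then there are an integer $N$, a hypersurface complement $\cX\subset T\times\A^N$ surjecting onto $T$, and a closed subvariety $\cC\subset T\times\A^N$ contained in $\cX$, with the following properties.
\begin{enumerate}
\item $\cC$ has codimension at least $2$, and is the total space of a vector bundle $p:\cC\to Y\times T$, compatibly with the maps to $T$. For a field $K\supset k_0$ and $a\in T(K)$,
\[
\tau(C_a)=p^*(e_a+2e_a^\vee).
\]
\item Let $R$ be $K$ or $K[t,t^{-1}]$ for a field $K\supset k_0$, and let $a,b\in T(R)$. Let $g$ be an automorphism of $\A^s$ fixing each $f_i$. If $e_a=g^*e_b$ in $K_0(Y_R)$, then some $R$-automorphism of $\A^N_R$ maps $X_a$ onto $X_b$ and $C_a$ onto $C_b$.
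\item Let $K\supset k_0$ be algebraically closed, $a,b\in T(K)$ and $j\ge0$. Every $K$-isomorphism $X_a\times\A^j\to X_b\times\A^j$ maps $C_a\times\A^j$ onto $C_b\times\A^j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $e=[E]-r$, where $E$ is a vector bundle of rank $r>s$ on $Y\times T$. Let $Y'\subset\A^s$ be defined by $f_1^2,\dots,f_c^2$, and lift $E$ to a vector bundle $E'$ on $Y'\times T$. Regard $E'$ as a module over $\cO(\A^s\times T)$. Choose a presentation matrix of this module, and let $A$ be its stabilization, of size $\mu\times\nu$. Note that $\mu\ge2r$.

Use coordinates $m\in\A^s$, $y\in\A^\mu$ and $x,x'\in\A^\nu$, so that $N=s+\mu+2\nu$. Define
\[
q=y^{\mathsf T}A(m)x,\qquad q'=y^{\mathsf T}A(m)x',\qquad \cX=\{(q-1)(q'-1)\ne0\},
\]
\[
\cC=\{m\in Y,\quad y^{\mathsf T}A(m)=0,\quad A(m)x=A(m)x'=0\}.
\]
Both $q$ and $q'$ vanish on $\cC$. So $\cC\subset\cX$, and $\cX\to T$ is surjective.

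(1) The restriction of $A$ to $Y\times T$ has cokernel $E$. So there is an exact sequence of vector bundles
\[
0\to H\to\cO^\nu\xrightarrow{A}\cO^\mu\to E\to0 ,
\]
and $\cC$ is the total space of $E^\vee\oplus H\oplus H$. Its codimension is $c+3(\mu-r)\ge2$. We have $[H]-\operatorname{rank}H=e$ and $\tau(Y_K)=0$, so the formula follows from \eqref{tau}.

(2) As $r>s\ge\dim Y_R$, cancellation gives $E_a\cong g^*E_b$. Hence $E'_a\cong g^*E'_b$. Presentations commute with base change, so Lemma \ref{fitting} gives $g^*A_b=UA_aV$ with $U,V$ invertible over $R[m]$. The automorphism
\[
(m,y,x,x')\longmapsto\bigl(g(m),\,(U^{\mathsf T})^{-1}y,\,V^{-1}x,\,V^{-1}x'\bigr)
\]
pulls $q_b,q'_b$ back to $q_a,q'_a$. It also maps $C_a$ onto $C_b$.

(3) We describe $C_a\times\A^j$ intrinsically, and drop the subscript $a$ from $q,q',A$.

Because of the identity block of $A$, the polynomial $q$ has a term $y_ix_l$ whose two variables occur nowhere else in $q$. So $q-1$ is irreducible, and likewise $q'-1$. The units of $\cO(X_a\times\A^j)$ are therefore generated by $K^\times$, $q-1$ and $q'-1$. Thus the set of points where the differentials of all units vanish is $\Sigma\times\A^j$, where
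\[
\Sigma=\{dq=dq'=0\}\subset X_a .
\]
The equations of $\Sigma$ are
\begin{gather}
y^{\mathsf T}A(m)=0,\qquad A(m)x=A(m)x'=0,\label{lin}\\
y^{\mathsf T}(\partial_iA)(m)\,x=y^{\mathsf T}(\partial_iA)(m)\,x'=0\qquad(1\le i\le s).\label{quad}
\end{gather}

We claim that \eqref{lin} implies \eqref{quad} at every $K$-point. If $m\notin Y$, then $A(m)$ is surjective, so $y=0$ and the claim is clear. Suppose $m\in Y$, with maximal ideal $\mathfrak m\subset\cO(\A^s_K)$, and put $\Lambda=\cO(\A^s_K)/\mathfrak m^2$. Since all $f_i^2$ lie in $\mathfrak m^2$, the cokernel of $A$ over $\Lambda$ is the free module $E'_a\otimes\Lambda$. Hence the image and kernel of $A$ over $\Lambda$ are direct summands. In particular $x\in\ker A(m)$ lifts to $\tilde x\in\Lambda^\nu$ with $A\tilde x=0$. The linear terms of this equation show that $(\partial_iA)(m)x$ lies in the image of $A(m)$, which is killed by $y^{\mathsf T}$. The same holds for $x'$, and the claim follows.

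So the part of $\Sigma$ over $Y$ is $C_a$, which is closed and irreducible of dimension
\[
s+2(\nu-\mu)+3r-c .
\]
The part of $\Sigma$ over $\A^s\setminus Y$ is a vector bundle of total dimension $s+2(\nu-\mu)$. As $3r>c$, the variety $C_a\times\A^j$ is the unique irreducible component of maximal dimension of $\Sigma\times\A^j$. This description is preserved by isomorphisms.
\end{proof}

\begin{corollary}\label{three}
In the situation of Theorem \ref{encode}(3), suppose that $e_b=0$ and $X_a\times\A^j\cong X_b\times\A^j$. Then $3e_a=0$ in $K_0(Y_K)$.
\end{corollary}
\begin{proof}
We have $C_a\times\A^j\cong C_b\times\A^j$ and $\tau(C_b\times\A^j)=0$. Hence $\tau(C_a\times\A^j)=0$. Restricting to the zero section gives $e_a+2e_a^\vee=0$. Dualizing gives $e_a^\vee+2e_a=0$, and the two equations imply $3e_a=0$.
\end{proof}

\section{Families classified by Milnor symbols}
This section proves Theorem \ref{milnor}, which will give Theorem \ref{A} in positive characteristic, a second proof over $\Qb$, and the application in \S6. We realize symbols as classes of vector bundles on a product of nodal curves. This idea is not new; compare \cite{DW} and \cite{EL}.

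Let $k_0$ be a prime field. Let $\Gamma\subset\A^2$ be the nodal cubic $v^2-uv-u^3=0$ over $k_0$. Putting $u=\lambda^2-\lambda$ and $v=\lambda u$, we have for every $k_0$-algebra $R$
\[
\cO(\Gamma_R)=\{h\in R[\lambda]\mid h(0)=h(1)\}.
\]
This is the fibre product of $R[\lambda]$ and $R$ over $R\times R$, so it fits in a Milnor square. Let $\kappa\in K_{-1}(\Gamma)$ be the boundary of $(1,0)\in K_0(k_0\times k_0)$. For $a\in R^\times$, let $L_a$ be the line bundle on $\Gamma_R$ given by the module $\{h\in R[\lambda]\mid h(1)=ah(0)\}$.

Fix $n\ge2$, and put $Y=\Gamma^n\subset\A^{2n}$ and $T=\Gm^n$. Let $\kappa_i$ and $L^{(i)}_a$ denote pullbacks from the $i$-th factor of $Y$. Put $\boldsymbol\kappa=\kappa_1\cdots\kappa_n$, and define
\[
e=\prod_{i=1}^n\bigl([L^{(i)}_{t_i}]-1\bigr)\in\widetilde K_0(Y\times T),
\]
where $t_1,\dots,t_n$ are the coordinates of $T$.

\begin{lemma}\label{nodal}
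Let $R$ be a regular noetherian $k_0$-algebra.
\begin{enumerate}
\item $KH_*(Y_R)$ is a free $K_*(R)$-module, with basis the products $\prod_{i\in I}\kappa_i$ for $I\subset\{1,\dots,n\}$.
\item For $a=(a_1,\dots,a_n)\in T(R)$ we have $e_a=\pm\{a_1,\dots,a_n\}\,\boldsymbol\kappa$ in $K_0(Y_R)$, with a sign independent of $a$. In particular $e_a^\vee=(-1)^ne_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $S$ be any $k_0$-algebra. By homotopy invariance, the map
\[
KH_*(S[\lambda])\oplus KH_*(S)\to KH_*(S\times S)
\]
has the diagonal as its image, and a copy of $KH_*(S)$ as its kernel. So the Mayer--Vietoris sequence gives $KH_*(\Gamma_S)=KH_*(S)\oplus KH_*(S)\kappa$. Apply this $n$ times.

(2) The rings $R$, $R[\lambda]$ and $R\times R$ are regular. Comparing the two Mayer--Vietoris sequences, the five lemma gives $K_0(\Gamma_R)\cong KH_0(\Gamma_R)$. For $a\in R^\times$, the boundary of $(a,1)\in K_1(R\times R)$ is $\pm([L_a]-1)$ by Milnor patching. By linearity it is also $\pm\{a\}\kappa$. The signs depend only on conventions. So $[L_a]-1=\pm\{a\}\kappa$ in $K_0(\Gamma_R)$.

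Multiplying these identities for $a_1,\dots,a_n$ in the ring $K_*(Y_R)$ gives the formula for $e_a$. Finally, $e_a^\vee$ is obtained from $e_a$ by inverting every $a_i$.
\end{proof}

\begin{theorem}\label{milnor}
Let $\cC\subset\cX\to\Gm^n$ be given by Theorem \ref{encode} for the class $e$. Let $K\supset k_0$ be algebraically closed, $a,b\in(K^\times)^n$ and $j\ge0$. The following are equivalent.
\begin{enumerate}
\item $\{a_1,\dots,a_n\}=\pm\{b_1,\dots,b_n\}$ in $K_n^M(K)$.
\item $X_a\cong X_b$ over $K$.
\item $X_a\times\A^j\cong X_b\times\A^j$ over $K$.
\item $C_a\times\A^j\cong C_b\times\A^j$ over $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\{a\}$ and $\{b\}$ for the two symbols.

$(1)\Rightarrow(2)$. If $\{a\}=\{b\}$, then $e_a=e_b$ by Lemma \ref{nodal}(2), and Theorem \ref{encode}(2) applies with $g=\operatorname{id}$. Suppose $\{a\}=-\{b\}$. Let $g$ act by $(u,v)\mapsto(u,u-v)$ on the first factor $\A^2$ of $\A^{2n}$. It fixes the equation of $\Gamma$ and induces $\lambda\mapsto1-\lambda$. So it pulls $L^{(1)}_{b_1}$ back to $L^{(1)}_{1/b_1}$. Therefore $g^*e_b=-e_b=e_a$, and Theorem \ref{encode}(2) applies again.

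$(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(4)$ is Theorem \ref{encode}(3).

$(4)\Rightarrow(1)$. Let $\theta:C_a\times\A^j\to C_b\times\A^j$ be an isomorphism. Both sides are vector bundles over $Y_K$, so by homotopy invariance $\theta^*$ is a $K_*(K)$-linear automorphism of $KH_*(Y_K)$. By Lemma \ref{nodal}(1) we have $KH_{-n}(Y_K)=\Z\boldsymbol\kappa$. Hence $\theta^*\boldsymbol\kappa=\pm\boldsymbol\kappa$.

Put $\epsilon=1+2(-1)^n\ne0$. By Theorem \ref{encode}(1) and Lemma \ref{nodal}(2), the image of $\tau(C_a\times\A^j)$ in $KH_0(Y_K)$ is $\pm\epsilon\{a\}\boldsymbol\kappa$, and similarly for $b$. Since $\theta$ preserves $\tau$, we get
\[
\epsilon\{a\}\boldsymbol\kappa=\pm\epsilon\{b\}\boldsymbol\kappa .
\]
By Lemma \ref{nodal}(1), $\epsilon\{a\}=\pm\epsilon\{b\}$ in $K_n(K)$. As $K_n^M(K)$ is torsion-free and injects into $K_n(K)$, this gives (1).
\end{proof}

\begin{corollary}\label{overC}
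Take $k_0=\Q$ and $n=2$. For $t,t'\in\C^\times$, we have $X_{(2,t)}\cong X_{(2,t')}$ if and only if $t/t'$ or $tt'$ is algebraic.
\end{corollary}
\begin{proof}
By Lemma \ref{K2}, $\{2,z\}=0$ in $K_2^M(\C)$ exactly when $z$ is algebraic. Apply this to $z=t/t'$ and $z=tt'$.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{A}]
There are three cases.

\noindent\textbf{Case 1:} $\operatorname{char}k=0$.

Put $n=d+1$. Let $V\subset\PP^{n+1}_\Q$ be the Fermat hypersurface of degree $n+3$, so that $\dim V=n$ and $\omega_V=\cO_V(1)$. Let $Y\subset\A^{n+2}$ be the affine cone over $V$.

We use the following result of Corti\~nas, Haesemeyer, Walker and Weibel \cite[\S1 and Theorem 2.1]{CHWW}. For every field $F$ of characteristic zero, $\widetilde K_0(Y_F)$ is a $\Q$-vector space. It is the direct sum of the eigenspaces $K_0^{(i)}(Y_F)$, on which the Adams operation $\psi^2$ acts by $2^i$, and
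\[
K_0^{(n+1)}(Y_F)\cong\bigoplus_{l\ge1}H^n\bigl(V_F,\Omega^n_{V_F/\Q}(l)\bigr).
\]
As $V$ is defined over $\Q$, we have $\Omega^n_{V_F/\Q}=\bigoplus_{i=0}^n\Omega^i_{F/\Q}\otimes_\Q\Omega^{n-i}_{V/\Q}$. By Serre duality, $H^n(V,\Omega_V^{n-i}(l))$ is dual to $H^0(V,\Omega_V^i(-l))$. For $l\ge1$ and $i<n$, this group is zero by Kodaira--Akizuki--Nakano vanishing. For $i=n$ it is $H^0(V,\cO_V(1-l))$, which is $\Q$ for $l=1$ and zero for $l>1$. Therefore
\begin{equation}\label{omega}
K_0^{(n+1)}(Y_F)\cong\Omega^n_{F/\Q}.
\end{equation}
This group is zero for $F=k$, and nonzero for $F=k(t)$.

Choose a nonzero element of $K_0^{(n+1)}(Y_{k(t)})$. Since $K_0$ commutes with filtered colimits of rings, it extends to a class $e\in\widetilde K_0(Y_k\times T)$ with $\psi^2e=2^{n+1}e$, for some nonempty open $T\subset\A^1_k$. Let $\cX\to T$ be the family of Theorem \ref{encode}.

For $b\in T(k)$, the class $e_b$ lies in $K_0^{(n+1)}(Y_k)=0$. So all closed fibres are isomorphic, by Theorem \ref{encode}(2).

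Let $K=\overline{k(t)}$, and let $\eta\in T(K)$ be the generic point. Suppose $X_\eta\times\A^j\cong X_b\times\A^j$ over $K$, with $b\in T(k)$. By Corollary \ref{three}, $3e_\eta=0$ in $K_0(Y_K)$. This equality holds already over a finite extension of $k(t)$. Taking the transfer, we find that the chosen element of $\widetilde K_0(Y_{k(t)})$ is torsion. This is impossible for a nonzero element of a $\Q$-vector space.

\noindent\textbf{Case 2:} $k=\overline{\mathbb F_p(s)}$.

Take the family of Theorem \ref{milnor} with $n=2$, and pull it back along $\Gm\to\Gm^2$, $t\mapsto(s,t)$. By Lemma \ref{K2}, the symbol $\{s,t\}$ vanishes at every closed point, but not at the geometric generic point. Theorem \ref{milnor} gives the result.

\noindent\textbf{Case 3:} $k=\Fb$.

Take the whole family of Theorem \ref{milnor} over $\Gm^2$. All symbols vanish at closed points, by Lemma \ref{K2}(1). The generic symbol $\{t_1,t_2\}$ is nonzero, by Lemma \ref{K2}(2) applied to $\overline{\mathbb F_p(t_1)}\subset\overline{\mathbb F_p(t_1,t_2)}$. We conclude as in Case 2.
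\end{proof}

For Theorem \ref{B} we replace very general points by pairs of Galois conjugate points, in the spirit of the classical arguments on fields of moduli. We write $\equiv$ for numerical equivalence. On a projective scheme, the group of line bundles modulo $\equiv$ is finitely generated, and the Euler characteristic of a line bundle depends only on its numerical class \cite{Kle}.

\begin{lemma}\label{galois}
Let $\cX\to T$ be flat and projective over an affine $k$-variety of dimension $m\ge1$. Let $L$ be relatively very ample, and $\rho:T\to\A^m$ finite and surjective. Suppose that these are defined over a finitely generated field $F\subset k$, with algebraic closure $\overline F\subset k$. Suppose that for all $a\in T(\overline F)$ and $\sigma\in\Aut(\overline F/F)$ there is an isomorphism $\psi:X_a\to X_{\sigma a}$ with $\psi^*L_{\sigma a}\equiv L_a$. Then the geometric generic fibre is isomorphic to the base change of a closed fibre.
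\end{lemma}
\begin{proof}
With respect to $L\boxtimes L$, the graph of such a $\psi$ has Hilbert polynomial $l\mapsto\chi(X_a,L_a^{2l})$, which does not depend on $a$. The isomorphisms between two fibres whose graphs have this Hilbert polynomial form a scheme $I$ of finite type over $T\times T$, open in a relative Hilbert scheme. The image of $I$ contains all pairs $(a,\sigma a)$.

We claim that these pairs are dense in $T\times T$. Let $h\ne0$ be a polynomial on $\A^m\times\A^m$. Choose a finite extension $F_1$ of $F$ with more than $\deg h$ elements. Being finitely generated, $F_1$ has a separable quadratic extension $F_1(\vartheta)$. Let $\sigma$ extend its nontrivial automorphism. The substitution
\[
(x,y)\mapsto\bigl(x+\vartheta y,\ x+\sigma(\vartheta)y\bigr)
\]
is linear and invertible, so there are $x,y\in F_1^m$ with $h(\xi,\sigma\xi)\ne0$ for $\xi=x+\vartheta y$. Lift $\xi$ to $a\in T(\overline F)$. Then $(a,\sigma a)$ lies over $(\xi,\sigma\xi)$. So our pairs have dense image under $\rho\times\rho$. Their closure has dimension $2m$, and $T\times T$ is irreducible, which proves the claim.

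Thus $I\to T\times T$ is dominant, and its image contains a dense open set. Choose $b\in T(k)$ such that this open set meets $T\times\{b\}$. The fibre of $I$ over the generic point of $T\times\{b\}$ is nonempty, so it has a point over $\overline{k(T)}$. This is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $T$ is affine of positive dimension.

(1) Let $X_0$ be a closed fibre. Choose $L$, $\rho$ and $F$ as in Lemma \ref{galois}. Enlarge $F$ so that $X_0$, and line bundles generating $\Pic(X_0)/{\equiv}$, are defined over $F$.

Let $a\in T(\overline F)$ and $\sigma\in\Aut(\overline F/F)$. As $X_a\cong X_0$ over $k$, the Nullstellensatz gives an isomorphism $\varphi:X_a\to X_0$ over $\overline F$. Its conjugate is an isomorphism $\varphi^\sigma:X_{\sigma a}\to X_0$. Put $D=\varphi_*L_a$. Then $\varphi^\sigma_*L_{\sigma a}=D^\sigma$, and $D^\sigma\equiv D$ by the choice of $F$. So $\psi=(\varphi^\sigma)^{-1}\varphi$ satisfies $\psi^*L_{\sigma a}\equiv L_a$, and Lemma \ref{galois} applies.

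(2) Spread out a good minimal model of the geometric generic fibre. After a dominant quasi-finite base change and a birational modification of the family, we may assume that all fibres are terminal with semiample canonical divisor. Let $X_0$ be a small $\Q$-factorialization of one closed fibre \cite[Corollary 1.4.3]{BCHM}, and choose $F$ as in (1).

For $a\in T(\overline F)$, choose a birational map $\varphi:X_a\dashrightarrow X_0$ over $\overline F$. A birational map between terminal projective varieties with nef canonical divisors is an isomorphism in codimension one \cite[Corollary 3.54]{KM}. This applies to $\varphi$ and to $\psi=(\varphi^\sigma)^{-1}\varphi$.

The divisor $D=\varphi_*L_a$ is $\Q$-Cartier and $D^\sigma\equiv D$. So $l(D^\sigma-D)$ is an algebraically trivial Cartier divisor for some $l>0$. Let $W$ be a common resolution of $X_a$ and $X_0$. Terminal singularities are rational, so $\Pic^0(W)=\Pic^0(X_a)$. Pulling $l(D^\sigma-D)$ back to $W$ and pushing it forward to $X_a$, we get
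\[
\psi^{-1}_*(lL_{\sigma a})\sim lL_a+P,\qquad P\in\Pic^0(X_a).
\]
The right side is ample. Since $\psi$ is an isomorphism in codimension one, it identifies the section rings of the ample divisors $lL_a+P$ and $lL_{\sigma a}$. Hence $\psi$ is an isomorphism, and $\psi^*L_{\sigma a}\equiv L_a$. Lemma \ref{galois} finishes the proof.
\end{proof}

\begin{remark}\label{poc}
Let $\cX\to S$ be a smooth projective family over a reduced $k$-scheme of finite type, with all closed fibres isomorphic to a variety $X_0$ whose automorphism group scheme is reduced. Poczobut \cite{Poc} proves that the family is \'etale locally trivial when $k$ has infinite transcendence degree. The same holds for every $k$.

Indeed, Theorem \ref{B}(1), applied to all subvarieties of $S$, shows that every geometric fibre is a base change of $X_0$. So Poczobut's theorem applies after extending $k$ to a large field. It follows that $\operatorname{Isom}_S(X_0\times S,\cX)\to S$ is smooth and surjective, and hence has sections \'etale locally.
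\end{remark}

\begin{remark}\label{charp}
Let $k=\overline{\mathbb F_p(s_1,\dots,s_d)}$ with $d\ge2$. Consider the family $t\mapsto X_{(s_1,\dots,s_d,t)}$ from Theorem \ref{milnor}. Iterated tame symbols show that its generic symbol is nonzero. So it would extend Theorem \ref{A} to $k$ if $K^M_{d+1}(k)=0$. This vanishing is predicted by a conjecture of Bass and Tate \cite{BT}, and we do not know it.
\end{remark}

\section{An application}
Call a variety over an algebraically closed field \emph{homogeneous} if its automorphism group acts transitively on its closed points. Transitivity of the action of a given algebraic group is unaffected by extension of the ground field. We show that homogeneity can be lost.

\begin{theorem}
There is an open subset $U$ of an affine space over $\Q$ such that $U_{\Qb}$ is homogeneous and $U_\C$ is not.
\end{theorem}
\begin{proof}
Take $k_0=\Q$ and $n=2$ in \S4, and pull $\cC$ back along $t\mapsto(2,t)$. We get a closed subvariety $Z\subset\Gm\times\A^N$ of codimension at least $2$, with fibres $Z_t=C_{(2,t)}$. Put $U=(\Gm\times\A^N)\setminus Z$.

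We first work over $\Qb$. Let $R=\Qb[t,t^{-1}]$ and $\zeta\in\Qb^\times$. By Lemma \ref{K2}(1), $\{2,\zeta t\}=\{2,t\}$ in $K_2(R)$. So $e_{(2,\zeta t)}=e_{(2,t)}$ in $K_0(Y_R)$, by Lemma \ref{nodal}(2). Theorem \ref{encode}(2) then gives an automorphism of $U_{\Qb}$ covering $t\mapsto\zeta t$. Hence it suffices to prove transitivity on the fibre $U_1=\A^N\setminus Z_1$. For this we use shears, following \cite{Win}.

Let $z\in U_1(\Qb)$, and let $\overline Z$ be the closure of $Z$ in $\Gm\times\PP^N$. Its fibre $\overline Z_1$ has dimension at most $N-2$ and does not contain $z$. So for a general vector $w$, the projective line through $z$ with direction $w$ misses $\overline Z_1$. Over a neighbourhood of $t=1$, projection from the point at infinity of this line is a proper morphism on $\overline Z$. Therefore the closure of the image of $Z$ in $\Gm\times(\A^N/\A^1w)$ does not contain the image of $(1,z)$. We obtain a regular function $h$ on $\Gm\times\A^N$, invariant under translation along $w$, with $h|_Z=0$ and $h(1,z)=1$. The automorphisms
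\[
(t,z')\longmapsto\bigl(t,\ z'+\lambda\,h(t,z')\,w\bigr),\qquad\lambda\in\Qb,
\]
fix $Z$ pointwise and move $z$ in the direction $w$.

Do this for $N$ linearly independent vectors $w$, and apply the $N$ flows to $z$ in succession. The resulting morphism $\A^N\to U_1$ is \'etale at the origin, hence dominant. So the orbit of $z$ contains a dense open subset of $U_1$. Any two such orbits meet, and $U_{\Qb}$ is homogeneous.

Now we work over $\C$. Since $Z$ has codimension at least $2$, every automorphism of $U_\C$ extends to $\Gm\times\A^N$ and preserves $Z$. It sends the unit $t$ to $\zeta t^{\pm1}$ for some $\zeta\in\C^\times$, so it permutes the fibres over $\Gm$. Suppose it maps a point over $1$ to a point over a transcendental number $t_0$. Then $C_{(2,1)}\cong C_{(2,t_0)}$, so $\{2,t_0\}=0$ by Theorem \ref{milnor}. This contradicts Lemma \ref{K2}(2).
\end{proof}

\end{document}
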